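# Near-Linear $k$-Center Algorithms for Planar Points in Convex Position

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of covering $n$ points in convex position in the plane with $k$ congruent disks of minimum radius. We give a deterministic algorithm that runs in $O(n\log^{15}n)$ time for every $k$. Near-linear time was known only for $k\le 2$. For larger $k$, the best bound was $O(n^2\log n)$ for constant $k$ and $O(n^3\log n)$ in the worst case. We also give a deterministic $O(n\log^8 n)$-time algorithm for the discrete problem, in which the centers must be input points. This improves the previous worst-case bound of $O(n^2\log^2 n)$.

## 1 Introduction

The planar $k$-center problem asks for $k$ congruent disks of minimum radius whose union contains a given set $S$ of $n$ points. It is NP-hard when $k$ is part of the input [17], and it can be solved in $n^{O(\sqrt k)}$ time [13].

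The case $k=2$ has received the most attention. Agarwal and Sharir [1] solved it in $O(n^2\log^3 n)$ time using Megiddo's parametric search [16]. In 1997, Sharir [18] obtained the first near-linear bound, $O(n\log^9 n)$. Eppstein [11], Chan [5] and Wang [20] removed most of the logarithmic factors, and Choi and Ahn [8] reached $O(n\log n)$ time for optimal disks with a large overlap. Cho, Oh, Wang and Xue [7] then obtained the optimal $O(n\log n)$ bound in general. A similar bound for every fixed $k$ seems unlikely, since Blank et al. [3] reduced 3SUM to the planar problem with a constant number of disks.

This work on two centers also singled out the following special case.

> **The convex $k$-center problem.** Given an integer $k$ and the set $S$ of the $n$ vertices of a convex polygon, find $k$ congruent disks of minimum radius that cover $S$.

Kim and Shin [14] considered it for $k=2$. Wang [20] solved that case in $O(n\log n\log\log n)$ time, and Choi and Ahn [8] in $O(n\log n)$ time. In 2023, Choi, Lee and Ahn [9] gave the first polynomial-time algorithm for arbitrary $k$. Its running time, $O(\min\{k,\log n\}\,n^2\log n+k^2n\log n)$, is the best known for all $k\ge3$.

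Tkachenko and Wang [19] studied the *discrete* version, in which the centers must belong to $S$. They solved it in $O(\min\{n^{4/3}\log n+kn\log^2n,\ k^2n\log^2n\})$ time. For a given radius, they find a smallest set of centers in $O(kn\log n)$ time, where $k$ is the size of that set. This is a minimum dominating set of the unit-disk graph on $S$. They also asked whether the bound of [9] can be improved.

### 1.1 Our results

We solve the convex $k$-center problem deterministically in $O(n\log^{15}n)$ time, with a hidden constant independent of $k$ (Theorem 12). For a given radius, we find a cover with the fewest disks in $O(n\log^9n)$ time (Theorem 10). In the discrete version, the two bounds are $O(n\log^8n)$ and $O(n\log^3n)$ (Theorem 16). All four bounds are optimal up to logarithmic factors, which we have not tried to minimize.

We first show that the boundary can be cut into two chains along which the disks of some optimal solution advance in order. The earlier algorithms [9, 19] also use dynamic programming along the boundary, and Tkachenko and Wang proved an ordering property of this kind for the discrete problem. We show in addition that the ends of the chains can be chosen among seven fixed points, and that the two chains can be kept in step. The dynamic program then processes each point only a constant number of times.

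A single disk interacts with its neighbors at four places, two on each chain. We use Helly's theorem to split this four-way condition into four conditions on triples. Adding a disk then reduces to binary searches and orthogonal range queries.

The resulting decision algorithm has up to $\Theta(n)$ stages that must run one after another. Parametric search [10, 16], as used in [5, 8, 20], needs a parallel algorithm to be efficient. The shrink-and-bifurcate technique [2, 6] does not, but it loses a polynomial factor. We prove that a polylogarithmic factor suffices whenever the outcome of each stage is determined by a polynomially bounded integer that is monotone in the radius (Lemma 11).

## 2 Preliminaries

We work in the real RAM with square roots. We assume $n\ge3$ and $k<n$, and write $r^*$ for the optimal radius. For a given $r>0$, a set is *coverable* if it lies in a disk of radius $r$. By Helly's theorem, a finite set is coverable if and only if each of its subsets of at most three points is.

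An *arc* is a set of points of $S$ that are consecutive on the boundary of the polygon. We write $S[p,q]$ for the arc from $p$ counterclockwise to $q$, including both ends.

Let $a,b$ be a farthest pair of $S$, placed so that $ab$ is horizontal with $a$ on the left. The arcs $S[a,b]$ and $S[b,a]$ are the two *sides*. The *extreme points* are $a$, $b$, one fixed topmost point and one fixed bottommost point. An arc $S[p,q]$ with no extreme point in its interior is monotone in both coordinates, so it lies in the axis-parallel rectangle with diagonal $pq$.

For any other point $x$ of the polygon, $ab$ is a longest edge of the triangle $axb$. Hence $\angle axb\ge\pi/3$. If $p,x,q$ appear in this order on one side, then
$$\angle pxq\ \ge\ \angle axb\ \ge\ \pi/3. \tag{1}$$

**Lemma 1.** *For distinct $s,e\in S$, let $h_{se}(x)=|xs|-|xe|$. Then $|h_{se}(x)-h_{se}(y)|\le2|xy|$ for all $x,y$, and $h_{se}$ is nondecreasing along both boundary paths from $s$ to $e$. Along the paths from $a$ to $b$, the function $h_{ab}$ grows by at least $1/2$ per unit of length. In particular, the path along a side between two of its points $p,q$ has length at most $4|pq|$.*

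*Proof.* The first claim is the triangle inequality. Let $x$ be interior to an edge of a path from $s$ to $e$. Let $\varphi_1$ and $\varphi_2$ be the angles that the direction of travel makes with $x-s$ and $e-x$. By convexity, $\varphi_1+\varphi_2=\pi-\angle sxe$. The derivative of $h_{se}$ is
$$\cos\varphi_1+\cos\varphi_2\ \ge\ 1+\cos(\varphi_1+\varphi_2)\ =\ 1-\cos\angle sxe .$$
This is nonnegative, and it is at least $1/2$ for $(s,e)=(a,b)$. ∎

**Lemma 2.**

*(a) If three points $p_1,p_2,p_3\in S$ in counterclockwise order form a coverable set, then one of $S[p_1,p_2]$, $S[p_2,p_3]$, $S[p_3,p_1]$ is coverable.*

*(b) If $S[p,q]$ lies on one side and $|pq|\le2r$, then it is the union of two disjoint coverable arcs.*

*Proof.* (a) Take indices modulo 3, and define $\theta_i\in(0,\pi/2]$ by $|p_ip_{i+1}|=2r\sin\theta_i$. Consider the disk of radius $r$ through $p_i$ and $p_{i+1}$ that is centered on the same side of their chord as $S[p_i,p_{i+1}]$. It contains every point on that side that sees the chord at an angle of at least $\theta_i$.

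If none of the three arcs is coverable, each therefore has a point $x_i$ with $\angle p_ix_ip_{i+1}<\theta_i$. The exterior angles of the convex hexagon $p_1x_1p_2x_2p_3x_3$ sum to $2\pi$, so its three angles at $x_1,x_2,x_3$ sum to at least $\pi$. Hence $\theta_1+\theta_2+\theta_3>\pi$.

If the triangle $p_1p_2p_3$ is not obtuse, its circumradius is at most $r$, so each $\theta_i$ is at most the angle opposite $p_ip_{i+1}$. If it is obtuse, say with longest edge $p_3p_1$, then $\sin^2\theta_1+\sin^2\theta_2\le1$, so $\theta_1+\theta_2\le\pi/2$. In both cases $\theta_1+\theta_2+\theta_3\le\pi$, a contradiction.

(b) Let $o$ be the midpoint of $pq$, and erect an equilateral triangle $pqz$ on the side of the arc. By (1), the arc lies in the part of the circumdisk of $pqz$ on that side of $pq$. The line $oz$ splits the arc into two arcs and this region into two halves. The half containing $p$ consists of the right triangle $poz$ and a circular segment whose points see $pz$ at an obtuse angle. So it lies in the disk with diameter $pz$, and $|pz|\le2r$. The other half is symmetric. ∎

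We will partition $S$ into nonempty *clusters*. A partition is *noncrossing* if no two clusters alternate along the boundary. Given any set of centers, assign each point to its nearest center, breaking ties by index. The clusters then lie in disjoint convex regions, so the partition is noncrossing (cf. [4]).

A *pocket* of a cluster $C$ is a maximal arc of $S\setminus C$. Its *neighbors* are the points of $C$ adjacent to it. A cluster is *split* if it is not an arc. In a noncrossing partition, every other cluster lies in a single pocket of $C$.

## 3 Improved algorithm for the convex $k$-center problem

In this section, *valid* means coverable. Section 4 reuses the algorithm with a different meaning of the word.

The algorithm has three phases. Phase 1 builds a data structure, restricts the form of a solution, and groups the points into levels. Phase 2 decides a given radius, one level at a time. Phase 3 searches for $r^*$.

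### 3.1 Phase 1: Preprocessing

#### 3.1.1 Data structure

The second bound in the next lemma appears in Chan's two-center algorithm [5]. We include a proof by nested parametric search.

**Lemma 3.** *After $O(n\log^2n)$ preprocessing time, the following holds for any union $X$ of at most two arcs. A point of $X$ farthest from a query point can be found in $O(\log^2n)$ time, and the smallest disk enclosing $X$ can be found in $O(\log^6n)$ time.*

*Proof.* Build a balanced binary tree over $S$ in boundary order. At each node, store the farthest-point Voronoi diagram of its points with a point-location structure [15]. The set $X$ is a union of $O(\log n)$ nodes. So a point of $X$ farthest from $c$ is found by a procedure with $D=O(\log^2n)$ steps, which examines $c$ only by asking on which side of a line it lies.

The center $c^*$ of the smallest enclosing disk minimizes the strictly convex function $\phi(c)=\max_{q\in X}|cq|^2$. We first find the minimizer $c_\Lambda$ of $\phi$ on a line $\Lambda$, by simulating the procedure on $c_\Lambda$ for at most $D$ steps.

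If a test line does not cross $\Lambda$, the answer is known. If it crosses $\Lambda$ at $z$, we find a point $q$ farthest from $z$. The gradient of $|cq|^2$ at $z$ is a subgradient of $\phi$, so it identifies a closed half-line from $z$ that contains $c_\Lambda$. We record $z$ and answer as if $c_\Lambda$ were in the open half-line.

If $c_\Lambda$ is never recorded, all answers are correct for every point of $\Lambda$ near $c_\Lambda$. Then $c_\Lambda$ is the projection onto $\Lambda$ of the point that the procedure returns. Comparing this projection with the recorded points gives $c_\Lambda$ in $O(D^2)$ time.

Now simulate the procedure on $c^*$ in the same way. For a test line $\Lambda$, compute and record $c_\Lambda$. Find farthest points for the two points of $\Lambda$ infinitesimally before and after $c_\Lambda$. A convex combination of the two resulting gradients at $c_\Lambda$ is a subgradient orthogonal to $\Lambda$. Unless $c^*=c_\Lambda$, this subgradient is nonzero and identifies the open halfplane that contains $c^*$.

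If $c^*$ is never recorded, the returned point is farthest from every point near $c^*$, and therefore equals $c^*$. Comparing the candidates gives $c^*$ in $O(D^3)$ time. ∎

#### 3.1.2 Reducing the search space to ladders

Consider the noncrossing partitions of $S$ into valid clusters. Such a partition is *minimal* if it has the fewest clusters and, subject to that, the fewest points in split clusters. If $k$ disks of radius $r$ cover $S$, a minimal partition has at most $k$ clusters.

**Lemma 4.** *In a minimal partition, every split cluster has exactly two pockets. Each of them contains an extreme point, and neither contains both $a$ and $b$.*

*Proof.* Let $C$ be split. Let $A=S[p,q]$ be an arc with $p,q\in C$ that contains a pocket of $C$. At least one other cluster lies in $A$, and every other cluster that meets $A$ lies in $A$.

The arc $A$ is not coverable. Otherwise we could replace the other clusters inside $A$ by the single cluster $A$, and replace $C$ by $C\setminus A$. The partition would remain noncrossing, would have no more clusters, and would have fewer points in split clusters. For the same reason, if $C\subseteq A$, then $A$ is not a union of two disjoint coverable arcs.

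If $C$ has three or more pockets, choose three points of $C$ such that each arc between them contains a pocket. Lemma 2(a) gives a contradiction.

If a pocket has no extreme point, it lies in the rectangle spanned by its neighbors $p,q$. Since $|pq|\le2r$, the pocket together with $p$ and $q$ is coverable, a contradiction.

If a pocket $G$ contains $a$ and $b$, then the arc $S\setminus G$ lies on one side and contains $C$ and the other pocket. Lemma 2(b) gives a contradiction. ∎

Fix distinct $s,e\in S$. Let $U=S[s,e]$, listed from $s$ to $e$ as $u_1,u_2,\dots$. Let $L=S\setminus U$, listed clockwise as $l_1,l_2,\dots$, starting next to $s$. Write $U(i,i']=\{u_{i+1},\dots,u_{i'}\}$, which is empty if $i\ge i'$, and define $L(j,j']$ likewise.

A *state* is a pair $(i,j)$ with $0\le i\le|U|$ and $0\le j\le|L|$. States are ordered coordinatewise. A *step* from $(i,j)$ to $(i',j')\ge(i,j)$ consists of the points $U(i,i']\cup L(j,j']$, and it is valid if this set is valid. A *ladder* is a sequence of valid steps from $(0,0)$ to $(|U|,|L|)$.

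Let $Z$ consist of the extreme points and at most three points that determine the smallest disk enclosing $S$. Thus $|Z|\le7$.

**Lemma 5.** *If $k$ disks of radius $r$ cover $S$, then there are distinct $s,e\in Z$, with $|sa|\le6r$ and $|eb|\le6r$, that have a ladder of at most $k$ steps.*

*Proof.* If $S$ is valid, take $(s,e)=(a,b)$ and one step. Otherwise take a minimal partition, and let $C_a$ and $C_b$ be the clusters of $a$ and $b$. We choose $s$ and $e$ so that:

($\ast$) they lie in different clusters, and in different pockets of every split cluster.

Suppose first that $C_a=C_b$. Then $|ab|\le2r$, so the distance bounds hold for any choice. By Lemma 4, no other cluster is split. If $C_a$ is split, take an extreme point from each of its pockets. Otherwise take two points of $Z$ in different clusters, which exist because $Z$ is not coverable.

Now suppose that $C_a\ne C_b$. Let $A$ be the complement of the pocket of $C_a$ that contains $b$. Let $B$ be the complement of the pocket of $C_b$ that contains $a$. The arc $A$ contains $a$ and avoids $C_b$, so it is disjoint from $B$.

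If $C_a$ is an arc, put $s=a$. Otherwise let $s$ be an extreme point in the pocket of $C_a$ that lies in $A$. This pocket contains neither $a$ nor $b$, so by Lemma 1 the path through it between its neighbors has length at most $8r$. Thus $s$ is within $4r$ of a point of $C_a$, and $|sa|\le6r$. Choose $e\in B$ symmetrically.

Every cluster that meets $A$ lies in $A$, and likewise for $B$. So $s$ and $e$ are in different clusters. If $C_a$ or $C_b$ is split, they are in different pockets of it. Any other split cluster $C$ avoids $A$: otherwise it would lie in the pocket of $C_a$ inside $A$, and one of its own pockets would contain both $a$ and $b$. Similarly, $C$ avoids $B$. By Lemma 4, the arcs $A\ni a$ and $B\ni b$ lie in different pockets of $C$. This proves ($\ast$).

By ($\ast$), a split cluster consists of one interval of $U$ and one interval of $L$. A cluster that is an arc also meets each of $U$ and $L$ in an interval, because it does not contain both $s$ and $e$. Two clusters that meet both $U$ and $L$ appear in the same order in both, since they do not cross. Merging the orders of the clusters along $U$ and $L$ gives the ladder. ∎

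#### 3.1.3 Dividing the points into levels

Fix $R>0$, and from now on let $r\in[R/4,R]$. Call a pair of distinct points $s,e\in Z$ *admissible* if $|sa|\le6R$ and $|eb|\le6R$. Fix such a pair.

Level 1 consists of the points whose $h_{se}$-value exceeds the minimum over $S$ by at most $4R$. Remove these points and repeat, to obtain nonempty levels $1,\dots,K$. By Lemma 1, the level is nondecreasing along $U$ and along $L$.

Let $m_\ell$ and $m'_\ell$ be the numbers of points of $U$ and $L$ in levels at most $\ell$. Put $z_\ell=(m_\ell,m'_\ell)$ and $z_{-1}=z_0=(0,0)$. Define the *window* $Q_\ell$ and the *box* $B_\ell$ by
$$Q_\ell=\{\sigma: z_{\ell-1}\le\sigma\le z_\ell\},\qquad B_\ell=\{\sigma: z_{\ell-2}\le\sigma\le z_\ell\}.$$
Let $w_\ell$ be the number of points in levels $\ell-1$ and $\ell$. Then $n\le\sum_\ell w_\ell\le2n$. None of these objects depends on $r$.

**Lemma 6.** *The levels of two points of a valid set differ by at most one. There is an absolute constant $\kappa$ such that at most $\kappa$ valid steps lead from $z_{\ell-2}$ to $z_\ell$, for every $\ell$.*

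*Proof.* On a valid set, $h_{se}$ varies by at most $4r\le4R$. Points whose levels differ by two or more have values more than $4R$ apart.

Consider the boundary path spanned by the points of one level in $U$, or in $L$. On this path $h_{se}$ varies by at most $4R$. Since $|h_{se}-h_{ab}|\le12R$ everywhere, $h_{ab}$ varies by at most $28R$ on it. By Lemma 1, the path has length at most $2\cdot56R$. Cut it into $O(1)$ paths of length at most $R/4\le r$. The points on each of these form a valid step. ∎

**Lemma 7.** *The steps of any ladder can be reordered so that it passes through a state of each of $Q_1,\dots,Q_K$, in this order.*

*Proof.* The first state lies in $Q_1$ and the last in $Q_K$. We show that a sequence of valid steps from $(0,0)$ to a state $\sigma\ge z_{\ell-1}$, where $\ell\ge2$, can be reordered to pass through $Q_\ell$. The lemma follows by applying this for $\ell=K-1,\dots,2$, each time to the steps that precede the state found last.

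Let $(i_t,j_t)$ be the state after $t$ steps, and let $q$ be the first index with $(i_q,j_q)\ge z_{\ell-1}$. By symmetry, assume $j_{q-1}<m'_{\ell-1}\le j_q$. Any of the first $q$ steps that contains a point of $L$ contains one of level less than $\ell$. By Lemma 6, such a step has no point of level greater than $\ell$. In particular $j_q\le m'_\ell$, so we are done if $i_q\le m_\ell$.

Otherwise let $p\le q$ be the first index with $i_p>m_\ell$. Step $p$ has a point of level greater than $\ell$, and hence none of level less than $\ell$. Thus $m_{\ell-1}\le i_{p-1}\le m_\ell$. Any of the steps $p,\dots,q$ that contains a point of $U$ contains one of level greater than $\ell$, so it contains no point of $L$. Among the steps $p,\dots,q$, we can therefore perform those inside $L$ first. The sequence then passes through $(i_{p-1},j_q)\in Q_\ell$. ∎

### 3.2 Phase 2: Decision

A *staircase* is a downward-closed set of states in a box. We store it by its column heights $J(i)=\max\{j:(i,j)\in F\}$, where $F$ is the staircase. Let $\mathrm{Next}(F)$ be the smallest staircase that contains $F$ and all states of the box reachable from $F$ by one valid step.

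We compute functions $g_\ell$ on the windows $Q_\ell$, starting from $g_0(0,0)=0$. *Stage $\ell$* works in the box $B_\ell$. It sets $F_{-1}=\emptyset$ and
$$F_t=\{\sigma\in Q_{\ell-1}:g_{\ell-1}(\sigma)\le t\}\ \cup\ \mathrm{Next}(F_{t-1})\qquad(t\ge0).$$
It outputs $g_\ell(\sigma)=\min\{t:\sigma\in F_t\}$ for $\sigma\in Q_\ell$.

By induction, the sets $F_t$ are nested staircases. The first nonempty one has index $t_0=g_{\ell-1}(z_{\ell-2})$, and $F_{t_0+\kappa}=B_\ell$ by Lemma 6. So a stage evaluates Next only $O(1)$ times, $g_\ell\le\kappa\ell$, and $g_\ell$ is stored in $O(1)$ arrays of size $O(w_\ell)$.

**Lemma 8.** *The set $S$ is covered by $g_K(z_K)$ valid sets. Every ladder has at least $g_K(z_K)$ steps. Each value $g_\ell(\sigma)$ is nonincreasing in $r$.*

*Proof.* By induction on $\ell$ and $t$, if $(i,j)\in F_t$, then $U(0,i]\cup L(0,j]$ is covered by at most $t$ valid sets. This gives the first claim.

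Reorder a ladder by Lemma 7. Its part between the chosen states of $Q_{\ell-1}$ and $Q_\ell$ stays in $B_\ell$. By induction, if the state after $t$ steps belongs to this part, then it lies in the set $F_t$ of stage $\ell$. This gives the second claim.

The third claim holds because $\mathrm{Next}(F)$ grows with $F$ and with $r$. ∎

A *test* is a question "is $v\le r$?" about a number $v$ that the algorithm has computed. A *batch* is a set of tests whose numbers are all known before any of them is answered. By Lemma 3, checking whether a step is coverable takes one test and $O(\log^6n)$ time.

**Lemma 9.** *For a staircase $F$ in $B_\ell$, we can compute $\mathrm{Next}(F)$ in $O(w_\ell\log^9n)$ time, using $r$ only in $O(\log^2n)$ batches of tests.*

*Proof.* The function $J$ is nonincreasing, and subsets of coverable sets are coverable. So $(i',j')\in\mathrm{Next}(F)$ if and only if some nonempty column $i\le i'$ satisfies
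$$U(i,i']\cup L(J(i),j']\ \text{ is coverable}. \tag{2}$$
We build a structure that answers this membership query.

Take a balanced binary tree over the nonempty columns. For each node with column range $[x,y]$ and each $i\in[x,y]$, put
$$A_i=U(i,y],\qquad E_i=L(J(i),J(x)].$$
By binary search within the box, find:

- the largest $\alpha(i)\ge y$ such that $U(i,\alpha(i)]\cup E_i$ is coverable;
- the largest $\beta(i)\ge J(x)$ such that $A_i\cup L(J(i),\beta(i)]$ is coverable.

A value that does not exist is set to $-\infty$. Store the triples $(i,\alpha(i),\beta(i))$ of the node in a range tree on $i$, whose nodes hold lists sorted by $\alpha$ with suffix maxima of $\beta$. Given $i'$, $j'$ and a range of columns, it finds in $O(\log^2n)$ time a column in the range with $\alpha(i)\ge i'$ and $\beta(i)\ge j'$, if there is one.

Now consider a query $(i',j')$. Among the columns $i\le i'$ with $J(i)\ge j'$, only the last needs to be checked, and we check it directly. The remaining columns $i\le i'$ form $O(\log n)$ node ranges $[x,y]$, each with $y\le i'$ and $J(x)<j'$.

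Fix such a node, and put $A'=U(y,i']$ and $E'=L(J(x),j']$. The set in (2) is $A_i\cup E_i\cup A'\cup E'$. Any three of its points lie in the union of three of these four sets. By Helly's theorem, (2) holds if and only if all four of the following sets are coverable.

1. $A_i\cup E_i\cup A'$. This is coverable exactly when $\alpha(i)\ge i'$.
2. $A_i\cup E_i\cup E'$. This is coverable exactly when $\beta(i)\ge j'$.
3. $A_i\cup A'\cup E'$. This set shrinks as $i$ grows, so it is coverable on a suffix of $[x,y]$.
4. $E_i\cup A'\cup E'$. This set grows with $i$, so it is coverable on a prefix of $[x,y]$.

Each of these sets is a union of at most two arcs. Two binary searches find the suffix and the prefix, and one range query on their intersection settles the node. A membership query therefore uses $O(\log^2n)$ tests in $O(\log n)$ batches.

We find the height of each column of $\mathrm{Next}(F)$ by binary search with membership queries, handling all columns simultaneously. Including the computation of $\alpha$ and $\beta$, this takes $O(w_\ell\log^3n)$ tests in $O(\log^2n)$ batches. The tests dominate the running time. ∎

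If we store with each column height the step that produced it, a cover by $g_K(z_K)$ valid sets can be traced back from $z_K$. Taking $R=r$ and trying all admissible pairs, Lemmas 5, 8 and 9 give the following.

**Theorem 10.** *Given $n$ points in convex position and a radius $r$, a smallest set of disks of radius $r$ covering the points can be computed in $O(n\log^9n)$ time.*

### 3.3 Phase 3: Parametric search

The next lemma uses no geometry.

**Lemma 11.** *Consider a computation with $K$ stages of positive integer weights $w_1,\dots,w_K$ and total weight $W\ge2$. For $r\in[r_1,r_2)$ it produces $X_0,X_1(r),\dots,X_K(r)$, where $X_0$ does not depend on $r$. Assume the following.*

*(i) Stage $\ell$ computes $X_\ell(r)$ from $X_{\ell-1}(r)$, leaving the latter intact, in $O(\tau w_\ell)$ time, where $\tau\le W^{O(1)}$. It uses $r$ only in at most $\lambda$ batches of tests.*

*(ii) $X_\ell(r)$ includes an integer $\Phi_\ell(r)\in[0,W^{O(1)}]$ that is nondecreasing in $r$, and $\Phi_\ell(r)=\Phi_\ell(r')$ implies $X_\ell(r)=X_\ell(r')$.*

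*(iii) $X_K(r)$ tells whether $r$ is accepted. Every value above an accepted value is accepted, and $r_1$ is rejected.*

*Then in $O(\tau\lambda W\log^4W)$ time we can find the smallest accepted value in $[r_1,r_2)$, or report that there is none.*

*Proof.* The idea is to cut the interval of radii into at most three parts so that every part is measurably closer to being resolved. Such a cut can be found without knowing which part contains the answer.

*Pieces and their potential.* Let $P_t=w_1+\dots+w_t$ and $H=\lceil\log_2W\rceil$. For an integer $y\ge0$, let $\ell(y)$ be the largest $\ell\le K$ with $P_\ell\le y$. For an interval $I$, let $\Delta_y(I)$ be the difference between the largest and smallest values of $\Phi_{\ell(y)}$ on $I$.

A *piece* is a pair $(I,t)$, where $I=[\alpha,\beta)$ and $X_t$ is constant on $I$. We keep this $X_t$ with the piece. Its *potential* is
$$\Gamma(I,t)=\sum_{d=0}^{H}\ \sum_{\substack{P_t<y\le2^{H+2}\\ 2^d\mid y}}2^d\Bigl(1+\bigl\lceil\log_2(\Delta_y(I)+1)\bigr\rceil\Bigr).$$
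We have $0\le\Gamma=O(W\log^2W)$. The potential does not increase when $I$ shrinks or $t$ grows. Passing from $t$ to $t+1$ lowers it by at least $w_{t+1}$, because of the terms with $d=0$.

A piece is *$d$-blocked* if $t=K$ or $w_{t+1}>2^d$.

*Narrowing.* Let $\pi$ be a monotone predicate that is false at the left end of $I$, and let $I$ be cut into half-open intervals. To *narrow by $\pi$* is to keep the last interval at whose left end $\pi$ is false. Then $\pi$ is false on the part of $I$ to the left of the kept interval, and true on the part to its right. Binary search does this with logarithmically many evaluations of $\pi$.

As in [16], we can *execute stage $t+1$ under $\pi$* on a piece $(I,t)$. For each batch, cut $I$ at the tested numbers and narrow by $\pi$, using median selection. All tests of the batch then have a fixed answer on the interval. This yields a piece $(I',t+1)$ in $O(\tau w_{t+1})$ time plus $O(\lambda\log W)$ evaluations of $\pi$.

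*Splitting.* For $-1\le d\le H$, we define a procedure $\mathrm{Split}_d(I,t)$. It partitions $I$ into at most three pieces $(I',t')$ with $t'\ge t$, such that each of them
$$\text{is $d$-blocked,}\quad\text{or satisfies}\quad\Gamma(I',t')\le\Gamma(I,t)-2^d. \tag{3}$$
$\mathrm{Split}_{-1}$ returns its input, which is $(-1)$-blocked.

For $d\ge0$, let $y$ be the second smallest multiple of $2^d$ greater than $P_t$, and let $\ell=\ell(y)$. Then $y\le2^{H+2}$ and $y-P_t\le2^{d+1}$. Starting from $X_t$, we can thus compute $\Phi_\ell(r)$ for any $r\in I$ in $O(\tau2^d)$ time. Compute $\Delta=\Delta_y(I)$ by one run at $\alpha$ and one run just below $\beta$. In the second run, a test $v\le r$ is answered as $v<\beta$.

If $\Delta=0$, then $X_\ell$ is constant on $I$ by (ii), and we return $(I,\ell)$. If this piece is not $d$-blocked, then $P_\ell>y-2^d>P_t$. The term of $\Gamma$ indexed by $d$ and $y-2^d$ has then disappeared, so (3) holds.

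If $\Delta>0$, let $\pi(r)$ be the predicate $\Phi_\ell(r)>\Phi_\ell(\alpha)+\lfloor\Delta/2\rfloor$. We always evaluate it from the stored $X_t$. Starting with $(I,t)$ as the current piece, perform the following round twice, stopping as soon as the current piece is $d$-blocked.

1. Apply $\mathrm{Split}_{d-1}$ to the current piece, and narrow by $\pi$ to one of the returned pieces.
2. If that piece is not $d$-blocked, execute its next stage under $\pi$.

Return the final piece $(I',t')$, together with the nonempty parts of $I$ to the left and right of $I'$. These two outer parts keep the index $t$.

The predicate $\pi$ is constant on each outer part, so $\Delta_y$ is at most $\lfloor\Delta/2\rfloor$ there. The term indexed by $d$ and $y$ drops by at least $2^d$, which gives (3) for these parts.

Now consider a completed round. By induction, either step 1 lowers the potential by at least $2^{d-1}$, or it produces a $(d-1)$-blocked piece. In the second case, step 2 executes a stage of weight greater than $2^{d-1}$. So every completed round lowers the potential by at least $2^{d-1}$. Hence $(I',t')$ also satisfies (3).

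Step 2 executes only stages of weight at most $2^d$. The running time $T_d$ therefore satisfies $T_d\le2T_{d-1}+O(\tau\lambda2^d\log W)$, and $T_H=O(\tau\lambda W\log^2W)$.

*The search.* Start with the piece $([r_1,r_2),0)$. Repeatedly apply $\mathrm{Split}_H$ and narrow by the acceptance predicate, which costs $O(\tau W)$ per evaluation. An $H$-blocked piece has $t=K$. Until we reach one, each iteration lowers the potential by at least $W$, so there are $O(\log^2W)$ iterations.

On the final interval $[\alpha,\beta)$, the value $X_K$ is constant, so all its points are rejected. Either $\beta=r_2$, or $\beta$ is accepted and is the answer. ∎

**Theorem 12.** *For every $k$, the $k$-center problem for $n$ points in convex position in the plane can be solved deterministically in $O(n\log^{15}n)$ time.*

*Proof.* The algorithm of Feder and Greene [12] finds a radius $\rho$ with $r^*\le\rho\le2r^*$ in $O(n\log n)$ time. Put $R=2\rho$, so that $r^*\in[R/4,R]$.

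For each admissible pair, view Phase 2 as a computation with $X_\ell=g_\ell$ that accepts $r$ when $g_K(z_K)\le k$. Define
$$\Phi_\ell=\sum_{\sigma\in Q_\ell}\bigl(\kappa n-g_\ell(\sigma)\bigr).$$
This is a nonnegative integer of size $O(n^3)$, and it can be computed from the column heights in $O(w_\ell)$ time. By Lemma 8, every summand is nondecreasing in $r$. So $\Phi_\ell$ is nondecreasing, and two radii with the same $\Phi_\ell$ have the same $g_\ell$. By Lemma 9, we may take $\tau=\log^9n$ and $\lambda=O(\log^2n)$, and we have $W=\Theta(n)$.

Discard the pair if it rejects $R$. If it accepts $R/4$, its value is $R/4$. Otherwise, Lemma 11 finds its smallest accepted radius in $[R/4,R]$ in $O(n\log^{15}n)$ time.

No radius below $r^*$ is accepted, by Lemma 8. Some admissible pair accepts $r^*$, by Lemmas 5 and 8. So the smallest value over the $O(1)$ pairs is $r^*$, and one more run of Phase 2 gives the disks. ∎

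## 4 Discrete $k$-center for points in convex position

We now require the centers to belong to $S$. In this section, a set is *valid* if it contains a point, its *center*, within distance $r$ of all its points. Assigning each point to its nearest center again gives a noncrossing partition into valid clusters.

A valid set has diameter at most $2r$ and stays valid when $r$ grows. The points on a boundary path of length at most $r$ form a valid set. So Lemmas 6–8 hold unchanged. When $|ab|>2r$, the proof of Lemma 5 uses only its last case, which relies on the conclusion of Lemma 4 and on the diameter bound. It remains to replace Lemmas 4 and 9.

**Lemma 13.** *Let $p,q$ lie on one side, with $p$ at least as far from the line $ab$ as $q$. Then $|px|\le|pq|$ for every point $x$ between them on that side.*

*Proof.* By reflection, assume that $a,p,x,q,b$ appear from left to right on the upper side, possibly with $p=a$ or $q=b$. The segment $pq$ does not rise, so $\angle pqx$ is at most the angle at which $xq$ descends. By convexity, this angle is at most $\angle xba$. Since $|ax|\le|ab|$, we get
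$$\angle pqx\le\angle xba\le\angle axb\le\angle pxq.$$
Hence $|px|\le|pq|$. ∎

The angle argument that limits the number of pockets below is close to the one of Tkachenko and Wang [19]. The location of the pockets is the additional information that we need.

**Lemma 14.** *Lemma 4 holds for the discrete notion of validity.*

*Proof.* Let $C$ be a split cluster of a minimal partition, with center $c$. Call $u\in C$ *remote* if it is not in the maximal arc of $C$ that contains $c$. For a remote point $u$, let $A$ be either $S[c,u]$ or $S[u,c]$. This arc contains another cluster. We observe two facts.

1. Some point of $A$ is farther than $r$ from $c$. Otherwise $C$ could absorb $A$, leaving fewer clusters.
2. Some point of $A$ is farther than $r$ from $u$. Otherwise we could make the arc $A\setminus\{c\}$ a cluster with center $u$. This would not increase the number of clusters, and would leave fewer points in split clusters.

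By Lemma 13, $A$ does not lie on one side. So $c$ and $u$ are strictly separated by the line $ab$. It follows that no pocket of $C$ contains both $a$ and $b$, and that every cluster contained in one side is an arc. Assume that $c$ is below the line, so that all remote points are above it.

Suppose that a pocket and its neighbors $p,q$ form an arc of the upper side. Then $p,q\ne c$, and all clusters in the pocket are arcs. Let $v$ and $v'$ be the centers of those adjacent to $p$ and to $q$, respectively. They appear in the order $p,v,v',q$, possibly with $v=v'$. We have
$$|pv|>r\quad\text{and}\quad|qv'|>r, \tag{4}$$
since otherwise $p$ or $q$ could be moved from $C$ to the adjacent arc.

If $C$ has three or more pockets, one of them has two remote neighbors $p,q$, and (4) applies to it. Let $c,p,q$ be in counterclockwise order. By fact 2, there is a point $y\in S[c,p]$ with $|py|>r$.

Since $|cp|$ is smaller than both $|py|$ and $|pv|$, we have $\angle pyc<\angle pcy$ and $\angle pvc<\angle pcv$. So in the convex quadrilateral $cypv$, the angle at $c$ exceeds the sum of the angles at $y$ and $v$. The angle at $p$ is less than $\pi$, and therefore $\angle ycv>\pi/2$. Symmetrically, $\angle v'cy'>\pi/2$ for some $y'\in S[q,c]$. These two angles at $c$ do not overlap, which contradicts convexity. Hence $C$ has exactly two pockets.

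Finally, suppose that a pocket has no extreme point. One of its neighbors $p,q$ is remote, so the pocket and its neighbors form a monotone arc of the upper side. Thus (4) applies. Name the neighbors so that $q$ is at least as high as $p$, and let $\theta\in[0,\pi/2]$ be the angle between $pq$ and the horizontal.

The point $v$ lies in the rectangle with diagonal $pq$ and above this diagonal. So $\angle pvq\ge\pi/2$ and $\angle vqp\le\theta$. Since $c$ is lower than $p$, we have $\angle cpq\ge\theta$. By monotonicity, $|qv|\ge|qv'|>r\ge|pc|$, so the segment $qv$ contains a point $z$ with $|qz|=|pc|$.

The angle at $v$ gives $|pv|\le|pz|$. The triangles $pqz$ and $qpc$ have two pairs of equal edges, with included angles $\angle zqp\le\angle cpq$. Hence $|pz|\le|qc|\le r$, which contradicts (4). ∎

**Lemma 15.** *For the discrete notion of validity, $\mathrm{Next}(F)$ in $B_\ell$ can be computed in $O(w_\ell\log^3n)$ time, using $r$ only in $O(\log n)$ batches of tests.*

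*Proof.* The center of a valid step in $B_\ell$ is one of the $w_\ell$ points of the box. Consider such a point $c\in U$; the points of $L$ are symmetric. Let $U(i,i']$ be the maximal interval in the box that contains $c$ and lies within distance $r$ of $c$.

If column $i$ of $F$ is empty, no step with center $c$ starts in $F$. Otherwise, let $j'\ge J(i)$ be the largest index in the box such that $L(J(i),j']$ lies within distance $r$ of $c$. The step from $(i,J(i))$ to $(i',j')$ is valid, and every step with center $c$ that starts in $F$ ends at a state at most $(i',j')$.

So $\mathrm{Next}(F)$ is the downward closure of $F$ and at most $w_\ell$ further states. Each of them is found by three binary searches, in which a test takes $O(\log^2n)$ time by Lemma 3. The searches for different points $c$ run simultaneously. ∎

**Theorem 16.** *For $n$ points in convex position in the plane, a minimum dominating set of the unit-disk graph can be computed in $O(n\log^3n)$ time. For every $k$, the discrete $k$-center problem can be solved deterministically in $O(n\log^8n)$ time.*

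*Proof.* The perimeter of the polygon is at most $\pi|ab|$. Cutting it into seven equal paths shows that seven centers from $S$ suffice for radius $\pi|ab|/7<|ab|/2$.

For a given radius $r<|ab|/2$, run Phase 2 with Lemma 15. For $r\ge|ab|/2$, at most seven centers are needed, and the $O(kn\log n)$-time algorithm of [19] takes $O(n\log n)$ time.

For the optimization problem with $k\le6$, use the $O(k^2n\log^2n)$-time algorithm of [19]. For $k\ge7$, the optimal radius is less than $|ab|/2$, so Lemma 5 applies to it. The discrete optimum lies between the continuous optimum and twice that value, and hence in the interval $[R/4,R]$ used in Theorem 12. The proof of that theorem now applies with $\tau=\log^3n$ and $\lambda=O(\log n)$. ∎

## 5 Conclusions

We gave deterministic near-linear algorithms for the continuous and discrete $k$-center problems on points in convex position, for all $k$. The remaining gap is polylogarithmic. In the continuous case, six logarithmic factors come from the enclosing-disk queries of Lemma 3 and six from the search of Lemma 11. It is open whether the $O(n\log n)$ bound known for $k=2$ holds for every $k$.
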